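\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[abbrev]{amsrefs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\defeq}{:=}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\scalprod}[2]{( #1 \,\vert\, #2 )}
\newcommand{\bigscalprod}[2]{\bigl( #1 \,\big\vert\, #2 \bigr)}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\st}{\;:\;}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}[1][Proof of the claim]{\begin{proof}[#1]}{\end{proof}}

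\begin{document}

\title[Uniqueness of magnetic groundstates]{A short proof of the uniqueness of groundstates of nonlinear Schr\"odinger equations under a weak constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{35J61 (35A02, 35B06, 35Q55)}

\keywords{Magnetic nonlinear Schr\"odinger equation; groundstate; uniqueness; magnetic translations; symmetry.}

\begin{abstract}
We give a short proof of the theorem of Bonheure, Nys and Van Schaftingen that, when the magnetic field \(dA\) is constant and small, the nontrivial low-energy solutions of
\[
 -(\nabla + i A)^2 u + u = \vert u \vert^{p - 2} u \qquad \text{in \(\mathbb{R}^N\)}
\]
coincide up to magnetic translations and changes of phase.
Each solution is moved along its orbit to a point nearest in \(L^2\) to the nonmagnetic groundstate, and the normalized difference of two such points is tested against its own equation.
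Neither spectral perturbation theory nor topological degree is needed.
The method allows any energy bound below twice the nonmagnetic ground-energy, and it also gives the symmetry and monotonicity of the solutions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the \emph{magnetic nonlinear Schr\"odinger equation}
\begin{equation}
\label{eqNLS}
  -(\nabla + iA)^2 u + u = \abs{u}^{p - 2} u \qquad \text{in \(\R^N\)},
\end{equation}
where \(N \ge 2\) and \(2 < p < \frac{2N}{N - 2}\), the upper bound being \(\infty\) if \(N = 2\).
The \emph{magnetic potential} \(A \in \Lin (\R^N, \bigwedge^1 \R^N)\) is linear, so that the \emph{magnetic field} \(dA\) is constant.
We write \(D_A u \defeq Du + iAu\), and by a \emph{solution} we mean a critical point of the functional
\[
 \mathcal{I}_A (u) \defeq \frac{1}{2} \int_{\R^N} \bigl(\abs{D_A u}^2 + \abs{u}^2\bigr) - \frac{1}{p} \int_{\R^N} \abs{u}^p
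\]
on the space \(H^1_A \defeq \{u \in L^2 (\R^N, \C) \st D_A u \in L^2\}\).
The infimum \(\mathcal{E} (dA)\) of \(\mathcal{I}_A\) over the nontrivial solutions is the \emph{ground-energy}, and the solutions that achieve it are the \emph{groundstates}.
Their existence goes back to Esteban and Lions \cite{EstebanLions}.

From one solution one obtains others, with the same energy, by changing the phase and by applying the \emph{magnetic translations}
\[
 \tau^A_a u (x) \defeq \e^{-i A (a)[x]} u (x - a), \qquad a \in \R^N.
\]
Bonheure, Nys and Van Schaftingen showed that for weak fields and low energies there is no other source of nonuniqueness \cite{BNVS}*{Theorem 1}.
Our purpose is to give a simpler proof of their result.

\begin{theorem}[Uniqueness of low-energy solutions]
\label{theoremUniqueness}
Let \(N \ge 2\) and \(p \in (2, \frac{2N}{N - 2})\). There is \(\varepsilon > 0\) with the following property.
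If \(A \in \Lin (\R^N, \bigwedge^1 \R^N)\), \(\abs{dA} \le \varepsilon\), and \(u\), \(v\) are nontrivial solutions of \eqref{eqNLS} with
\[
  \mathcal{I}_A (u) \le \mathcal{E} (0) + \varepsilon \qquad \text{and} \qquad \mathcal{I}_A (v) \le \mathcal{E} (0) + \varepsilon,
\]
then there are \(\theta \in \R\) and \(a \in \R^N\) such that \(u = \e^{i \theta} \tau^A_a v\).
\end{theorem}

The exclusion of the zero solution is implicit in \cite{BNVS}.
The proof given there perturbs the case \(A = 0\), in which the positive radial solution \(U\) is unique and nondegenerate \citelist{\cite{Kwong}\cite{Weinstein1985}}.
Its obstacle is that the space \(H^1_A\) changes with \(A\), and it has four stages.
Compactness comes from a Palais--Smale property and the continuity of \(\mathcal{E}\).
Orthogonality conditions are imposed by means of the Brouwer degree.
All the eigenvalues and eigenfunctions of a sequence of compact operators, acting on different spaces, are shown to converge.
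Finally, the difference of two solutions is split by three spectral projections, using the Morse index of \(U\).
This spectral route is also the one taken in the recent work of Guo, Wu and Yao on the magnetopolaron \cite{GuoWuYao}, and we know of no other proof of Theorem~\ref{theoremUniqueness}.
For a related problem with prescribed mass, treated by the implicit function theorem, see \cite{AnGuoLuoMolle}.

We keep from \cite{BNVS} the idea of perturbing from \(A = 0\) and the linear equation for the difference of two solutions, and we replace the four stages by the following observations.
\begin{enumerate}[(a)]
\item In the orbit of each solution, choose a point nearest to \(U\) in \(L^2\), a space that does not depend on \(A\). Minimality gives both the convergence to \(U\) itself and \(N + 1\) orthogonality conditions. These conditions are linear, so they pass to differences.
\item The difference of two such solutions, normalized in \(H^1_A\), then tends weakly to \(0\) by nondegeneracy. The right-hand side of its equation therefore tends \emph{strongly} to \(0\) in \(L^{p/(p - 1)}\), another space that does not depend on \(A\). This contradicts the normalization.
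\end{enumerate}
The classical properties of \(U\), which \cite{BNVS} also takes from the literature, are listed in Proposition~\ref{propositionU}.
Apart from them, we use only basic integration theory, weak compactness in \(L^2\), the diamagnetic and Sobolev inequalities and Rellich's theorem.
In particular, we do not need to know that magnetic groundstates exist or how their energy depends on the field.
As in \cite{BNVS}, the number \(\varepsilon\) is not explicit.

Both devices are well known in other settings.
Minimizing the distance to an orbit is standard in stability theory \citelist{\cite{Weinstein1986}\cite{BianchiEgnell}}, and Choi, Hong and Seok used it to prove uniqueness for higher-order equations \cite{ChoiHongSeok}.
Normalized differences are a usual tool for local uniqueness; see for instance Dancer \cite{Dancer} and, with varying energy norms, Dipierro, Medina and Valdinoci \cite{DipierroMedinaValdinoci}*{\S 6}.
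Our contribution is to show that together they suffice for Theorem~\ref{theoremUniqueness}.

A few more lines enlarge the range of energies covered in \cite{BNVS}.

\begin{theorem}[Uniqueness below twice the ground-energy]
\label{theoremTwice}
Let \(N \ge 2\), \(p \in (2, \frac{2N}{N - 2})\) and \(c < 2 \mathcal{E} (0)\).
There is \(\delta > 0\) such that, if \(A \in \Lin (\R^N, \bigwedge^1 \R^N)\) and \(\abs{dA} \le \delta\), the conclusion of Theorem~\ref{theoremUniqueness} holds for all nontrivial solutions \(u\), \(v\) of \eqref{eqNLS} with \(\mathcal{I}_A (u) \le c\) and \(\mathcal{I}_A (v) \le c\).
\end{theorem}

Since \(U\) is radial, the choice made in (a) is compatible with the rotations that preserve the field.
This leads quickly to the symmetry result \cite{BNVS}*{Theorem 2}.

\begin{theorem}[Symmetry and monotonicity]
\label{theoremSymmetry}
Let \(\varepsilon\), \(A\) and \(u\) be as in Theorem~\ref{theoremUniqueness}, with \(A\) skew-symmetric, and let \(P_1, \dotsc, P_k\) be the orthogonal projections on the eigenspaces of the quadratic form \(\abs{A}^2\).
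Then \(u = \e^{i \theta} \tau^A_a v\) for some \(\theta \in \R\) and \(a \in \R^N\), where \(v (x) \ge 0\) depends only on \(\abs{P_1 x}, \dotsc, \abs{P_k x}\) and is nonincreasing in each of these variables.
\end{theorem}

In particular, \(v\) is nonincreasing along the rays from the origin, and \(v \circ R = v\) for every linear isometry \(R\) with \(\abs{A \circ R}^2 = \abs{A}^2\).

\smallbreak

The plan is the following.
In \S\ref{sectionPreliminaries} we fix the gauge and collect what we need about magnetic Sobolev spaces and about \(U\).
Step (a) is carried out in \S\ref{sectionCentred} and step (b) in \S\ref{sectionUniqueness}, where Theorems~\ref{theoremUniqueness} and~\ref{theoremTwice} are proved.
Theorem~\ref{theoremSymmetry} is deduced in \S\ref{sectionSymmetry}.

\section{Preliminaries}
\label{sectionPreliminaries}

Integrals and Lebesgue norms are taken over \(\R^N\) unless another set is shown.
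We regard \(\C\) as a real vector space, with scalar product \(\scalprod{z}{w} \defeq \RE (z \Bar{w})\), and likewise \(\C^N\).
We set \(p' \defeq \frac{p}{p - 1}\) and \(f (z) \defeq \abs{z}^{p - 2} z\).
The map \(f : \C \to \C\) is of class \(C^1\) in the real sense, and its differential has operator norm \(\abs{f' (z)} = (p - 1) \abs{z}^{p - 2}\).

\subsection{Magnetic Sobolev spaces}

\subsubsection{Solutions and the Sobolev inequality}
In terms of the scalar product of \(H^1_A\), a function \(u\) is a solution when
\begin{equation}
\label{eqWeak}
 \scalprod{u}{\varphi}_{H^1_A} \defeq \int \scalprod{D_A u}{D_A \varphi} + \scalprod{u}{\varphi} = \int \scalprod{f (u)}{\varphi}
 \qquad \text{for all \(\varphi \in H^1_A\)}.
\end{equation}
The choice \(\varphi = u\) shows that every solution satisfies
\begin{equation}
\label{eqNehari}
 \norm{u}_{H^1_A}^2 = \norm{u}_{L^p}^p = \tfrac{2p}{p - 2}\, \mathcal{I}_A (u).
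\end{equation}

Let \(2 \le q < \frac{2N}{N - 2}\), and let \(\Omega\) be \(\R^N\) or a unit cube.
The diamagnetic inequality \(\abs{D \abs{u}} \le \abs{D_A u}\) \cite{LiebLoss}*{Theorem 7.21} and the Sobolev inequality for \(\abs{u}\) give
\begin{equation}
\label{eqSobolev}
 \kappa_q \Bigl(\int_\Omega \abs{u}^q\Bigr)^{2/q} \le \int_\Omega \abs{D_A u}^2 + \abs{u}^2 \qquad \text{for all \(u \in H^1_A\)},
\end{equation}
where \(\kappa_q > 0\) depends only on \(N\) and \(q\).

\subsubsection{Magnetic translations and choice of gauge}
\label{sectionGauge}
The linearity of \(A\) gives \(D_A \tau^A_a = \tau^A_a D_A\) and \(\tau^A_b \tau^A_a = \e^{i A (a)[b]} \tau^A_{a + b}\). Hence
\[
  G_A \defeq \bigl\{\e^{i \theta} \tau^A_a \st \theta \in \R,\ a \in \R^N\bigr\}
\]
is a group of linear isometries of \(H^1_A\) and of every \(L^q\). It preserves \(\mathcal{I}_A\) and maps solutions to solutions.

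Let \(\psi (x) \defeq \frac{1}{2} A (x)[x]\) and \(\Tilde{A} \defeq A - d \psi\), so that \(\Tilde{A} (x)[y] = \frac{1}{2} dA [x, y]\). One has
\[
 D_{\Tilde{A}} (\e^{i \psi} u) = \e^{i \psi} D_A u
 \qquad \text{and} \qquad
 \tau^{\Tilde{A}}_a (\e^{i \psi} u) = \e^{i \psi (a)} \e^{i \psi} \tau^A_a u.
\]
Thus \(u \mapsto \e^{i \psi} u\) carries the solutions, energies and orbits for \(A\) to those for \(\Tilde{A}\).
\emph{From now on all potentials are therefore taken to be skew-symmetric}, that is, \(A = \Tilde{A}\). In particular,
\begin{equation}
\label{eqSmallA}
  \abs{A (x)[y]} \le \abs{dA}\, \abs{x}\, \abs{y}.
\end{equation}

\subsubsection{Vanishing magnetic fields}
The only fact that we need about varying spaces is the following special case of \cite{BNVS}*{Lemmas 2.1--2.3}, which we prove directly.

\begin{lemma}[Weak limits as the field vanishes]
\label{lemmaLimit}
Let \(dA_n \to 0\) and let \(w_n \in H^1_{A_n}\) have bounded norms. Then there is \(w \in H^1 (\R^N, \C)\) such that, along a subsequence,
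\begin{gather*}
 (w_n, D_{A_n} w_n) \weakto (w, Dw) \ \text{ weakly in \(L^2\)}, \qquad w_n \to w \ \text{ in \(L^p_{\mathrm{loc}}\)},\\
 \scalprod{w_n}{\varphi}_{H^1_{A_n}} \to \scalprod{w}{\varphi}_{H^1} \ \text{ for all \(\varphi \in C^\infty_c (\R^N, \C)\)}.
\end{gather*}
\end{lemma}

\begin{proof}
Extract a subsequence such that \((w_n, D_{A_n} w_n) \weakto (w, g)\) in \(L^2\).
On any ball \(B\) we have \(A_n \to 0\) uniformly, so \(D w_n = D_{A_n} w_n - i A_n w_n \weakto g\) in \(L^2 (B)\).
Hence \(g = Dw\) and \(w_n \weakto w\) in \(H^1 (B)\), and Rellich's theorem gives \(w_n \to w\) in \(L^p (B)\).
The last assertion holds because \(D_{A_n} \varphi \to D \varphi\) in \(L^2\).
\end{proof}

\subsection{Groundstates without a magnetic field}
We quote the following classical results on the equation
\begin{equation}
\label{eqLimit}
  -\Delta u + u = \abs{u}^{p - 2} u \qquad \text{in \(\R^N\)}.
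\end{equation}

\begin{proposition}[The positive solution]
\label{propositionU}
Equation \eqref{eqLimit} has a positive radial solution \(U \in C^2 (\R^N)\) such that \(U\) and \(DU\) decay exponentially. Setting \(m \defeq \norm{U}_{H^1}^2 = \norm{U}_{L^p}^p\), one has:
\begin{enumerate}[\upshape(i)]
\item every nontrivial nonnegative solution of \eqref{eqLimit} in \(H^1\) is a translate of \(U\);
\item \(m^{1 - 2/p} \norm{\varphi}_{L^p}^2 \le \norm{\varphi}_{H^1}^2\) for every \(\varphi \in H^1 (\R^N, \R)\);
\item if \(w \in H^1 (\R^N, \C)\) and \(-\Delta w + w = f' (U) w\), then \(w = DU [y] + \lambda i U\) for some \(y \in \R^N\) and \(\lambda \in \R\).
\end{enumerate}
\end{proposition}

For existence and decay see \cite{BerestyckiLions}.
Assertion (i) is due to Gidas, Ni and Nirenberg \cite{GidasNiNirenberg} and Kwong \cite{Kwong}.
Assertion (ii) follows from (i), because the best constant in the embedding \(H^1 \subset L^p\) is attained \citelist{\cite{Lions}\cite{Willem}*{Chapter 1}}.
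Since \(f' (U) w = (p - 1) U^{p - 2} \RE w + i U^{p - 2} \IM w\), assertion (iii) is the usual description of the kernels of \(-\Delta + 1 - (p - 1) U^{p - 2}\) and \(-\Delta + 1 - U^{p - 2}\) \citelist{\cite{Weinstein1985}\cite{Kwong}}; see \cite{ChangGustafsonNakanishiTsai}*{Lemmas 2.1 and 2.2} for all \(N\) and \(p\).

To pass to complex-valued solutions, we adapt the familiar argument that a change of sign doubles the energy (see for example \cite{Weth}).

\begin{lemma}[Complex solutions of low energy]
\label{lemmaComplex}
If \(u \in H^1 (\R^N, \C)\) is a nontrivial solution of \eqref{eqLimit} and \(\norm{u}_{H^1}^2 < 2m\), then \(u = \e^{i \theta} U (\cdot - a)\) for some \(\theta \in \R\) and \(a \in \R^N\).
In particular, \(m = \frac{2p}{p - 2} \mathcal{E} (0)\).
\end{lemma}

\begin{proof}
After a change of phase, \(\int u U\) is real and nonnegative.
Let \(v\) be \(\RE u\) or \(\IM u\), so that \(-\Delta v + v = \abs{u}^{p - 2} v\).
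Testing with \(v_\pm \defeq \max (\pm v, 0)\), and using Proposition~\ref{propositionU}~(ii) and H\"older's inequality, we get
\[
 m^{1 - 2/p} \norm{v_\pm}_{L^p}^2 \le \norm{v_\pm}_{H^1}^2 = \int \abs{u}^{p - 2} v_\pm^2
 \le \Bigl(\int_{\{\pm v > 0\}} \abs{u}^p\Bigr)^{1 - 2/p} \norm{v_\pm}_{L^p}^2.
\]
As \(\int \abs{u}^p < 2m\) by \eqref{eqNehari}, one of \(v_+\), \(v_-\) vanishes.
So neither \(\RE u\) nor \(\IM u\) changes sign.
Since \(U > 0\), our choice of phase forces \(\IM u = 0\) and \(u \ge 0\), and Proposition~\ref{propositionU}~(i) applies.
The value of \(\mathcal{E} (0)\) then follows from \eqref{eqNehari}.
\end{proof}

\section{Convergence of centred solutions}
\label{sectionCentred}

\subsection{The nearest point of an orbit}
We call a function \(u \in L^2 (\R^N, \C)\) \emph{centred}, with respect to \(A\), if
\begin{equation}
\label{eqCentred}
  \norm{u - U}_{L^2} \le \norm{g u - U}_{L^2} \qquad \text{for all \(g \in G_A\)}.
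\end{equation}

\begin{lemma}[Existence and orthogonality of centred functions]
\label{lemmaCentred}
Every orbit of \(G_A\) in \(L^2\) contains a centred function. If \(u\) is centred, then for all \(y \in \R^N\) and \(\lambda \in \R\),
\begin{equation}
\label{eqOrthogonality}
 \int \bigscalprod{u}{DU [y] + \lambda i U} = - \int \bigscalprod{u (x)}{i A (y)[x]\, U (x)} \dif x.
\end{equation}
\end{lemma}

\begin{proof}
For \(u \in L^2\) and \(g^{-1} = \e^{i \theta} \tau^A_a\) we have \(\norm{g u - U}_{L^2}^2 = \norm{u}_{L^2}^2 + \norm{U}_{L^2}^2 - 2 h (\theta, a)\), where
\[
  h (\theta, a) \defeq \int \bigscalprod{u (x)}{\e^{i \theta - i A (a)[x]}\, U (x - a)} \dif x.
\]
By the exponential decay of \(U\) and \(DU\), the function \(h\) is of class \(C^1\) and can be differentiated under the integral sign.
Moreover \(h (\theta + \pi, a) = - h (\theta, a)\), and \(\abs{h (\theta, a)} \le \int \abs{u}\, U (\cdot - a) \to 0\) as \(\abs{a} \to \infty\).
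Hence \(h\) attains its maximum, and for the corresponding \(g\) the function \(gu\) is centred.
If \(u\) itself is centred, then \((0, 0)\) is a maximum point of \(h\), and \eqref{eqOrthogonality} says that the derivative of \(h\) at this point in the direction \((\lambda, -y)\) vanishes.
\end{proof}

\subsection{Convergence to the nonmagnetic groundstate}
We first locate a nontrivial weak limit. The decomposition into cubes is the idea behind Lions's vanishing lemma \cite{Lions}*{Lemma I.1}.

\begin{lemma}[Limit profile]
\label{lemmaProfile}
Let \(dA_n \to 0\) and let \(u_n\) be nontrivial solutions of \eqref{eqNLS} with potentials \(A_n\), such that \(\limsup_{n \to \infty} \norm{u_n}_{H^1_{A_n}}^2 < 2m\).
Then there are \(v_n \in G_{A_n} u_n\) that converge along a subsequence, in the sense of Lemma~\ref{lemmaLimit}, to a function of the form \(v = \e^{i \theta} U (\cdot - a)\).
\end{lemma}

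\begin{proof}
Tile \(\R^N\) by translates of \([0, 1)^N\). Since \(0 < \norm{u_n}_{H^1_{A_n}}^2 = \norm{u_n}_{L^p}^p\), some tile \(K_n\) satisfies
\[
  0 < \int_{K_n} \abs{D_{A_n} u_n}^2 + \abs{u_n}^2 \le \int_{K_n} \abs{u_n}^p,
\]
and then \(\int_{K_n} \abs{u_n}^p \ge \kappa_p^{p/(p - 2)}\) by \eqref{eqSobolev}.
Let \(v_n\) be the image of \(u_n\) under the magnetic translation that brings \(K_n\) to \([0, 1)^N\), and let \(v\) be a limit given by Lemma~\ref{lemmaLimit}.
The convergence in \(L^p_{\mathrm{loc}}\) shows that \(v \ne 0\) and that \(f (v_n) \to f (v)\) in \(L^{p'}_{\mathrm{loc}}\).
Passing to the limit in \eqref{eqWeak} with \(\varphi \in C^\infty_c\), we see that \(v\) solves \eqref{eqLimit}.
By weak lower semicontinuity \(\norm{v}_{H^1}^2 < 2m\), so Lemma~\ref{lemmaComplex} applies.
\end{proof}

\begin{proposition}[Convergence of centred solutions]
\label{propositionConvergence}
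Let \(dA_n \to 0\) and let \(u_n\) be centred nontrivial solutions of \eqref{eqNLS} with potentials \(A_n\), such that \(\limsup_{n \to \infty} \mathcal{I}_{A_n} (u_n) \le \mathcal{E} (0)\).
Then \(u_n \to U\) in \(L^p\) along a subsequence.
\end{proposition}

\begin{proof}
By \eqref{eqNehari}, the assumption reads \(\limsup_{n \to \infty} \norm{u_n}_{H^1_{A_n}}^2 \le m\).
Take \(v_n\) and \(v = \e^{i \theta} U (\cdot - a)\) from Lemma~\ref{lemmaProfile}.
Since \(\norm{v}_{H^1}^2 = m\), the weak convergence \((v_n, D_{A_n} v_n) \weakto (v, Dv)\) in \(L^2\) takes place without loss of norm, and is therefore strong.
Now apply \eqref{eqCentred} with \(g u_n = (\e^{i \theta} \tau^{A_n}_a)^{-1} v_n\):
\[
 \norm{u_n - U}_{L^2} \le \norm{v_n - \e^{i \theta} \tau^{A_n}_a U}_{L^2}
 \le \norm{v_n - v}_{L^2} + \norm{(1 - \e^{-i A_n (a)[\,\cdot\,]})\, v}_{L^2}.
\]
The last term tends to \(0\) by dominated convergence, so \(u_n \to U\) in \(L^2\).
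By \eqref{eqSobolev} the sequence is bounded in \(L^q\) for some \(q > p\), and H\"older's inequality gives the convergence in \(L^p\).
\end{proof}

\section{Uniqueness up to magnetic translations and changes of phase}
\label{sectionUniqueness}

\subsection{Proof of the uniqueness}

\begin{proposition}[Uniqueness of the centred solution]
\label{propositionUniqueness}
There is \(\varepsilon > 0\) such that, if \(\abs{dA} \le \varepsilon\), equation \eqref{eqNLS} has at most one centred nontrivial solution \(u\) with \(\mathcal{I}_A (u) \le \mathcal{E} (0) + \varepsilon\).
\end{proposition}

\begin{proof}
Otherwise there are potentials \(A_n\) with \(\abs{dA_n} \le 1/n\) and corresponding centred nontrivial solutions \(u_n \ne v_n\) of energy at most \(\mathcal{E} (0) + 1/n\).
By Proposition~\ref{propositionConvergence} we may assume that \(u_n \to U\) and \(v_n \to U\) in \(L^p\). Set
\[
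  w_n \defeq \frac{u_n - v_n}{\norm{u_n - v_n}_{H^1_{A_n}}}
  \qquad \text{and} \qquad
  W_n \defeq \int_0^1 f' \bigl(t u_n + (1 - t) v_n\bigr) \dif t.
\]
Subtracting the equations \eqref{eqWeak} for \(u_n\) and \(v_n\) gives
\begin{equation}
\label{eqDifference}
  \scalprod{w_n}{\varphi}_{H^1_{A_n}} = \int \scalprod{W_n w_n}{\varphi} \qquad \text{for all \(\varphi \in H^1_{A_n}\)}.
\end{equation}
The sequence \((w_n)\) is bounded in \(L^p\) by \eqref{eqSobolev}, and we may assume that it converges to some \(w \in H^1\) in the sense of Lemma~\ref{lemmaLimit}.

\begin{claim}
\label{claimStrong}
One has \(W_n w_n \to f' (U) w\) strongly in \(L^{p'}\).
\end{claim}

\begin{proofclaim}
Let \(r \defeq \frac{p}{p - 2}\), so that \(\frac{1}{p'} = \frac{1}{r} + \frac{1}{p}\).
Since \(f'\) is continuous and \(\abs{f' (z)} = (p - 1) \abs{z}^{p - 2}\), the map \(u \mapsto f' (u)\) is continuous from \(L^p\) to \(L^r\).
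As \(t u_n + (1 - t) v_n \to U\) in \(L^p\) uniformly in \(t \in [0, 1]\), it follows that \(W_n \to f' (U)\) in \(L^r\).
For any ball \(B\), H\"older's inequality gives
\begin{multline*}
 \norm{W_n w_n - f' (U) w}_{L^{p'}}
 \le \norm{W_n - f' (U)}_{L^r} \norm{w_n}_{L^p}\\
 + \norm{f' (U)}_{L^r} \norm{w_n - w}_{L^p (B)}
 + \norm{f' (U)}_{L^r (\R^N \setminus B)} \norm{w_n - w}_{L^p}.
\end{multline*}
The first two terms tend to \(0\) as \(n \to \infty\). The third is small, uniformly in \(n\), when \(B\) is a large ball about the origin.
\end{proofclaim}

\begin{claim}
\label{claimZero}
One has \(w = 0\).
\end{claim}

\begin{proofclaim}
Letting \(n \to \infty\) in \eqref{eqDifference} with \(\varphi \in C^\infty_c\), we find \(-\Delta w + w = f' (U) w\).
By Proposition~\ref{propositionU}~(iii), \(w = DU [y] + \lambda i U\) for some \(y\) and \(\lambda\).
With this \(y\) and this \(\lambda\), the linear relation \eqref{eqOrthogonality} holds for \(u_n\) and \(v_n\), hence for \(w_n\).
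In view of \eqref{eqSmallA} and \(\norm{w_n}_{L^2} \le 1\), it yields
\[
 \Bigl\lvert \int \scalprod{w_n}{w} \Bigr\rvert \le \abs{dA_n}\, \abs{y}\, \Bigl(\int \abs{x}^2 U (x)^2 \dif x\Bigr)^{1/2}.
\]
The left-hand side tends to \(\norm{w}_{L^2}^2\) and the right-hand side to \(0\).
\end{proofclaim}

\noindent\textbf{Conclusion.}
Take \(\varphi = w_n\) in \eqref{eqDifference}. By Claims~\ref{claimStrong} and~\ref{claimZero},
\[
  1 = \int \scalprod{W_n w_n}{w_n} \le \norm{W_n w_n}_{L^{p'}} \norm{w_n}_{L^p} \to 0,
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremUniqueness}]
Take \(\varepsilon\) from Proposition~\ref{propositionUniqueness}. By \S\ref{sectionGauge} we may assume that \(A\) is skew-symmetric.
By Lemma~\ref{lemmaCentred}, each of the orbits \(G_A u\) and \(G_A v\) contains a centred nontrivial solution of energy at most \(\mathcal{E} (0) + \varepsilon\).
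These two solutions are equal, so \(u \in G_A v\).
\end{proof}

\subsection{Energies below twice the ground-energy}

\begin{proof}[Proof of Theorem~\ref{theoremTwice}]
Let \(\varepsilon\) be as in Theorem~\ref{theoremUniqueness}.
It suffices to show that, for \(\abs{dA}\) small, no solution has its energy in \((\mathcal{E} (0) + \varepsilon, c]\).
If this fails, then by \eqref{eqNehari} there are potentials with \(dA_n \to 0\) and corresponding solutions \(u_n\) such that
\[
  \norm{u_n}_{H^1_{A_n}}^2 = \norm{u_n}_{L^p}^p \to m + \ell, \qquad \text{where \(0 < \ell < m\)}.
\]
Take \(v_n\) and \(v\) from Lemma~\ref{lemmaProfile}; we may assume that \(v_n \to v\) almost everywhere.
Since \(v\) decays exponentially, \(D_{A_n} v \to Dv\) in \(L^2\), and expanding the square gives \(\norm{v_n - v}_{H^1_{A_n}}^2 \to \ell\).
The Brezis--Lieb lemma \cite{BrezisLieb} states that \(\norm{v_n}_{L^p}^p - \norm{v_n - v}_{L^p}^p \to \norm{v}_{L^p}^p\) for a bounded sequence in \(L^p\) that converges almost everywhere to \(v\); thus \(\norm{v_n - v}_{L^p}^p \to \ell\) as well.
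Proposition~\ref{propositionU}~(ii) for \(\abs{v_n - v}\) and the diamagnetic inequality now give \(m^{1 - 2/p} \ell^{2/p} \le \ell\), which contradicts \(0 < \ell < m\).
\end{proof}

\section{Symmetry of solutions}
\label{sectionSymmetry}

As in \cite{BNVS}*{\S 5}, we use a rotational invariance to remove the cross term in \(\abs{D_A u}^2\).
We then combine symmetrization with uniqueness, as is done for the magnetopolaron in \cite{GuoWuYao}.
Two further known results are needed, in this section only.
The first is that the quotient
\[
  \mathcal{Q}_A (u) \defeq \norm{u}_{H^1_A}^2 \big/ \norm{u}_{L^p}^2
\]
attains its infimum on \(H^1_A \setminus \{0\}\) \cite{EstebanLions}*{Theorem 3.1}.
The second concerns the Steiner symmetrization \(\varphi^*\) of a nonnegative \(\varphi \in H^1\) along a subspace \(V\), obtained by symmetric decreasing rearrangement on each translate of \(V\).
It preserves the \(L^q\) norms on each such translate, and it increases neither \(\int \abs{D \varphi}^2\) nor \(\int \abs{P x}^2 \varphi (x)^2 \dif x\), where \(P\) is the orthogonal projection on \(V\) \citelist{\cite{BrockSolynin}*{\S 8}\cite{LiebLoss}*{Chapter 3}}.

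\begin{proof}[Proof of Theorem~\ref{theoremSymmetry}]
Recall that \(\varepsilon\) was taken from Proposition~\ref{propositionUniqueness}. We may assume that \(u\) is centred.
Write \(A (x)[y] = \Hat{A} x \cdot y\), with \(\Hat{A}\) an antisymmetric matrix.
If a linear isometry \(R\) commutes with \(\Hat{A}\), then composition with \(R\) preserves \(\mathcal{I}_A\), fixes \(U\), and satisfies \((\tau^A_a u) \circ R = \tau^A_{R^{-1} a} (u \circ R)\).
So \(u \circ R\) is a centred solution with the same energy as \(u\), and \(u \circ R = u\) by Proposition~\ref{propositionUniqueness}.
The choice \(R = -I\) shows that \(u\) is even.
The choice \(R = \exp (t \Hat{A})\), \(t \in \R\), shows that \(Du (x)[\Hat{A} x] = 0\) almost everywhere, whence
\begin{equation}
\label{eqDecoupling}
  \abs{D_A u}^2 = \abs{Du}^2 + \abs{A}^2 \abs{u}^2.
\end{equation}

A suitable multiple of a minimizer of \(\mathcal{Q}_A\) is a nontrivial solution, and by \eqref{eqNehari} its energy is at most \(\mathcal{I}_A (u)\).
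By Theorem~\ref{theoremUniqueness} it lies in \(G_A u\). Hence \(u\) minimizes \(\mathcal{Q}_A\).

Fix \(j \in \{1, \dotsc, k\}\) and let \(u^*\) be the Steiner symmetrization of \(\abs{u}\) along the range of \(P_j\).
The function \(u^*\) is real, and \(\abs{A (x)}^2 = \sum_{l = 1}^k \mu_l \abs{P_l x}^2\) with \(\mu_l \ge 0\). Therefore, by \eqref{eqDecoupling},
\[
 \norm{u^*}_{H^1_A}^2 = \int \abs{D u^*}^2 + (1 + \abs{A}^2) \abs{u^*}^2
 \le \int \abs{D \abs{u}}^2 + (1 + \abs{A}^2) \abs{u}^2 \le \norm{u}_{H^1_A}^2.
\]
Since \(\norm{u^*}_{L^p} = \norm{u}_{L^p}\), equality holds and \(u^*\) minimizes \(\mathcal{Q}_A\) with the same norms as \(u\).
It is thus a solution with the same energy, and \(u^* = \e^{i \omega} \tau^A_b u\) for some \(\omega \in \R\) and \(b \in \R^N\), by Theorem~\ref{theoremUniqueness}.
Both \(\abs{u}\) and its symmetrization \(u^* = \abs{u} (\cdot - b)\) are even, so the nonzero function \(\abs{u} \in L^2\) is invariant under translation by \(2b\).
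Hence \(b = 0\), and \(\abs{u} = u^* = \e^{i \omega} u\).
As \(j\) was arbitrary, \(v \defeq \abs{u}\) has the required properties.
\end{proof}

\end{document}
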